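\documentclass[a4paper,11pt]{amsart}
\usepackage[textwidth=15cm,textheight=24cm,centering]{geometry}
\usepackage{amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMOA}{\mathit{BMOA}}
\newcommand{\VMOA}{\mathit{VMOA}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Factorisation of Volterra operators]{Factorisation of generalised Volterra operators on $H^p$ through $\ell^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spaces fixed by the Volterra operators $T_g$, $g\in\BMOA$, on $H^p$ for all $0<p<\infty$. If $T_g$ is bounded below on a closed subspace $M$, then the whole of $M$ embeds into $\ell^p$, and for non-compact $T_g$ every closed subspace of $\ell^p$ occurs. The stronger statement that every $T_g\colon H^p\to H^p$ factors through $\ell^p$ holds precisely when $p>1$. For $p\le1$ each $T_g$ is still a norm limit of operators that factor through $\ell^p$, and we find the exact order of growth of the factorisation constants.
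\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the linear structure of the generalised Volterra operators
\[
 T_gf(z)=\int_0^z f(w)g'(w)\,dw,\qquad z\in\D,
\]
on the Hardy spaces $H^p$ of the unit disc $\D$, where $0<p<\infty$ and the symbol $g$ is analytic. By the work of Aleman and Siskakis \cite{AS} and of Aleman and Cima \cite{AC}, the bounded operators of this form correspond to $g\in\BMOA$ and the compact ones to $g\in\VMOA$.

An operator \emph{fixes a copy} of a space $Y$ if it is bounded below on a closed subspace isomorphic to $Y$. For $p\ge1$, Miihkinen \cite{M} proved that a non-compact $T_g$ fixes a copy of $\ell^p$. Miihkinen, Nieminen, Saksman and Tylli \cite{MNST} then showed that each infinite-dimensional closed subspace on which $T_g$ is bounded below \emph{contains} $\ell^p$, and they mention without details an extension to $p<1$. Miihkinen, Pau, Per\"al\"a and Wang \cite{MPPW} carried both theorems over to the unit ball for $p\ge1$. Our first result replaces ``contains'' by ``embeds into'', and so gives the full list of spaces fixed by $T_g$.

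\begin{theorem}\label{thm:embed}
Let $g\in\BMOA$ and $0<p<\infty$. If $T_g$ is bounded below on a closed subspace $M\subset H^p$, then $M$ is isomorphic to a subspace of $\ell^p$. In fact, $T_g(M)$ is $(1+\eps)$-isomorphic to a subspace of $\ell^p$ for every $\eps>0$. Conversely, if $g\notin\VMOA$, then $T_g$ fixes a copy of every closed subspace of $\ell^p$.
\end{theorem}

The best explanation of this rigidity would be that $T_g$ itself factors through $\ell^p$. For an operator $U\colon Y\to Z$, let $\gamma_p(U)$ be the infimum of $\|A\|\|B\|$ over all factorisations $U=BA$ with $A\colon Y\to\ell^p$ and $B\colon\ell^p\to Z$. Unless a different target is indicated, our operators act from $H^p$ to $H^p$.

\begin{theorem}\label{thm:factor}
\textup{(a)} For all $g\in\BMOA$ and $0<p<\infty$,
\[
 \gamma_p(T_g\colon H^p\to L^p)=\|T_g\|.
\]
In particular, $T_g\colon H^p\to H^p$ factors through $\ell^p$ when $1<p<\infty$.

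\textup{(b)} There is $g\in\BMOA$ such that $T_g\colon H^p\to H^p$ does not factor through $\ell^p$ for any $0<p\le1$.
\end{theorem}

The failure in part (b) can be measured exactly. For $0<s\le2$ let $F_s$ be the Triebel--Lizorkin class of analytic $g$ for which $|g'(z)|^s(1-|z|)^{s-1}\,dA(z)$ is a Carleson measure. Then $F_s\subset F_2=\BMOA$. We write $|g|_*$ for the $\BMOA$ seminorm.

\begin{theorem}\label{thm:sharp}
Let $0<p\le1$.

\textup{(a)} Every $T_g$ with $g\in\BMOA$ is a norm limit of operators $H^p\to H^p$ that factor through $\ell^p$. More precisely, as $\eps\to0$,
\[
 \sup_{|g|_*\le1}\ \inf\{\gamma_p(S):\|T_g-S\|\le\eps\}\asymp
 \begin{cases}\log(1/\eps),&p=1,\\ \eps^{2-2/p},&0<p<1.\end{cases}
\]

\textup{(b)} Let $0<s\le2$. Then $T_g\colon H^p\to H^p$ factors through $\ell^p$ for every $g\in F_s$ if and only if $s<2p/(2-p)$.
\end{theorem}

For example, $\log\frac1{1-z}$ lies in every $F_s$, so the Ces\`aro operator on $H^p$ factors through $\ell^p$ for all $p$. We also obtain a complemented counterpart of Theorem~\ref{thm:embed}. Here $\mathcal B_0$ is the little Bloch space, defined by $(1-|z|)g'(z)\to0$ as $|z|\to1$.

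\begin{corollary}\label{cor}
Let $g\in\BMOA$ and $0<p<\infty$. The identity of an infinite-dimensional quasi-Banach space $Y$ factors through $T_g\colon H^p\to H^p$ if and only if $Y$ is isomorphic to $\ell^p$ and
\[
 g\notin\VMOA\quad(\text{when }p\ge1),\qquad g\notin\mathcal B_0\quad(\text{when }p<1).
\]
For $p\ge1$ all non-compact $T_g$ generate the same closed ideal of operators on $H^p$, namely the closure of the operators that factor through $\ell^p$.
\end{corollary}

Part of the range $1<p<\infty$ is also accessible to general theory. Johnson and Odell \cite{JO} proved that a subspace of $L^p$, $p>2$, with no copy of $\ell^2$ embeds into $\ell^p$. Johnson \cite{J} proved that an operator into $L^p$, $p>2$, factors through $\ell^p$ if it is compact as a map into $L^2$. With duality and the compactness of $T_g\colon H^p\to H^q$ for $q<p$, this gives another route to the last assertion of Theorem~\ref{thm:factor}(a). These tools do not reach $p\le1$, where the main novelty of this paper lies. Indeed, a subspace of $L^1$ can contain $\ell^1$ hereditarily without embedding into $\ell^1$ \cite{BR}. Composition operators are less rigid than $T_g$: for $1\le p<2$ a single one may fix $\ell^r$ for all $r\in[p,2]$, see \cite{LNST} and the recent classification by Shi and Li \cite{SL}.

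Section~\ref{sec:lac} treats lacunary symbols, which supply all our lower bounds. In Section~\ref{sec:embed} we prove Theorems~\ref{thm:embed} and \ref{thm:factor}(a). We do this in the unit ball of $\C^d$, so that the results of \cite{MPPW} are strengthened as well. Section~\ref{sec:sharp} contains the proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor}.

Background on Hardy spaces can be found in \cite{Duren,Zhu}, and on Banach spaces in \cite{AK}. The measures $m$ on $\T=\partial\D$ and $dA$ on $\D$ are normalised. We shall use two elementary facts about $\gamma_p$. Since an $\ell^p$-sum of copies of $\ell^p$ is again $\ell^p$,
\begin{equation}\label{subadd}
 \gamma_p\Bigl(\sum_kU_k\Bigr)^q\le\sum_k\gamma_p(U_k)^q,\qquad q=\min(p,1),
\end{equation}
for operators into $H^p$ or $L^p$. If $p\le1$, then
\begin{equation}\label{series}
 \gamma_p(U)^p=\inf\ \sup_{\|f\|_p\le1}\sum_i|\lambda_i(f)|^p\|u_i\|_p^p,
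\end{equation}
where the infimum runs over all representations $Uf=\sum_i\lambda_i(f)u_i$ with linear functionals $\lambda_i$ and vectors $u_i$ in the target space.

\section{Appetiser: lacunary symbols}\label{sec:lac}

In this section $0<p\le1$, $N_j=16^j$, and
\[
 g(z)=\sum_{j\ge1}c_jz^{N_j},\qquad c=(c_j)\in\ell^2.
\]
For $1-|z|\asymp2^{-i}$ we have $(1-|z|)|g'(z)|\lesssim\sum_j2^{-|i-4j|}|c_j|$, and therefore
\[
 \int_0^1\max_{|z|=r}|g'(z)|^s(1-r)^{s-1}\,dr\lesssim\|c\|_{\ell^s}^s,\qquad 0<s\le2.
\]
Thus $g\in\VMOA$ with $|g|_*\lesssim\|c\|_{\ell^2}$, and $g\in F_s$ whenever $c\in\ell^s$.

Let $J$ be a block of $n=3^K$ consecutive positive integers. For $0\le l<K$ divide $J$ into $3^l$ intervals of equal length, and let $\beta_l$ be the least $\ell^2$-norm of $c$ on the middle third of one of these intervals.

\begin{prop}\label{prop:lower}
There is $C=C(p)$ such that, if $\eps\ge0$ and $S\colon H^p\to H^p$ satisfies $\|T_g-S\|\le\eps$, then
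\[
 \sum_{l=0}^{K-1}3^{l(1-p/2)}(\beta_l-C\eps)_+^p\le C\gamma_p(S)^p.
\]
\end{prop}

We first draw the consequences.

\begin{proof}[Proof of Theorem~\ref{thm:factor}(b) and of the negative parts of Theorem~\ref{thm:sharp}]
If $c_j=an^{-1/2}$ on $J$, then $\beta_l=a3^{-(l+1)/2}$, and the case $\eps=0$ gives $\gamma_p(T_g)^p\gtrsim a^pK$. Define $c$ in this way on disjoint blocks with $a=2^{-i}$ and $K=4^i$, $i\ge1$, and let it vanish elsewhere. Then $c\in\ell^2$ and $\gamma_p(T_g)=\infty$ for all $p\le1$. This proves Theorem~\ref{thm:factor}(b).

Next use a single block with $a=1$, where $K$ is the largest integer with $3^{-K/2}\ge2C\eps$. Then $|g|_*\lesssim1$, and $\|T_g-S\|\le\eps$ forces $\gamma_p(S)^p\gtrsim\sum_{l<K}3^{l(1-p)}$. As $3^K\asymp\eps^{-2}$, this is the lower bound in Theorem~\ref{thm:sharp}(a).

Finally let $s=2p/(2-p)$, so that $p/s=1-p/2$. Let $J_l\subset J$ consist of one point from each of the $3^l$ middle thirds, and put $c=aK^{-1/s}\max_{l<K}3^{-l/s}\chi_{J_l}$ on $J$. Then $\|c\chi_J\|_{\ell^s}\le a$ and $\beta_l\ge aK^{-1/s}3^{-l/s}$, whence $\gamma_p(T_g)\gtrsim aK^{1/2}$. Disjoint blocks with $a=2^{-i}$ and $K=16^i$ produce $c\in\ell^s$ with $\gamma_p(T_g)=\infty$. This symbol lies in $F_{s'}$ for all $s'\in[s,2]$, which proves necessity in Theorem~\ref{thm:sharp}(b).
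\end{proof}

The proposition rests on an averaging argument in the spirit of Gordon and Lewis \cite{GL}, which bounds a Schatten quasi-norm by $\gamma_p$. The resulting growth rates are those known for the triangular projection \cite{KP,AP}. We denote singular values by $s_1\ge s_2\ge\cdots$ and the Schatten classes by $\mathcal C_p$. Recall that $\|\cdot\|_{\mathcal C_p}^p$ is subadditive for $p\le1$ \cite{McC}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $\psi\in C_c^\infty(\frac12,2)$ with $\psi(x)=x$ on $[1,\frac54]$, and put $\Delta_jh=\sum_\nu\psi(\nu/N_j)\hat h(\nu)z^\nu$. We use the standard Littlewood--Paley inequality
\begin{equation}\label{LP}
 \Bigl\|\Bigl(\sum_j|\Delta_jh|^2\Bigr)^{1/2}\Bigr\|_p\lesssim\|h\|_p,\qquad h\in H^p,
\end{equation}
whose proof is recalled after that of Lemma~\ref{le:synth}. Let $e_k=z^{N_k/4}$. To an operator $U$ on $H^p$ we attach the matrices
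\[
 [U](\zeta)=\bigl(\Delta_jUe_k(\zeta)\bigr)_{j,k\in J},\qquad\zeta\in\T.
\]
Let $f_\theta=\sum_{k\in J}\theta_ke_k$ with independent random signs $\theta_k$. Note that $\|f_\theta\|_p\le\sqrt n$.

Take $\gamma>\gamma_p(S)$ and write $Sf=\sum_i\lambda_i(f)u_i$, where $u_i\in H^p$, $\|u_i\|_p\le1$ and $\sum_i|\lambda_i(f)|^p\le\gamma^p\|f\|_p^p$. Then $[S](\zeta)$ is the sum over $i$ of the rank one matrices $(\Delta_ju_i(\zeta)\lambda_i(e_k))_{j,k}$. By \eqref{LP} and Khinchine's inequality,
\[
 \int_\T\|[S]\|_{\mathcal C_p}^p\,dm
 \lesssim\sum_i\Bigl(\sum_{k\in J}|\lambda_i(e_k)|^2\Bigr)^{p/2}
 \lesssim\mathbb E\sum_i|\lambda_i(f_\theta)|^p\le\gamma^pn^{p/2}.
\]
The Kahane--Khinchine inequality in $\ell^2$ and \eqref{LP} likewise give
\[
 \int_\T\|[T_g-S]\|_{\mathcal C_2}^p\,dm
 \lesssim\mathbb E\|(T_g-S)f_\theta\|_p^p\le\eps^pn^{p/2}.
\]
By Chebyshev's inequality we can fix a point $\zeta$ at which
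\begin{equation}\label{point}
 \|[S]\|_{\mathcal C_p}\lesssim\gamma\sqrt n
 \quad\text{and}\quad\|[T_g-S]\|_{\mathcal C_2}\lesssim\eps\sqrt n.
\end{equation}

We now compute $[T_g]$. In the expansion
\[
 T_ge_k=\sum_jc_j\frac{N_j}{N_j+N_k/4}\,z^{N_j+N_k/4}
\]
the exponent lies in $[N_j,\frac54N_j]$ if $k\le j$, and in $[4N_{k-1},5N_{k-1}]$ if $k>j$. Hence $\Delta_jT_ge_k$ equals $c_jz^{N_j}z^{N_k/4}$ for $k\le j$ and vanishes for $k>j$. So $[T_g]$ has the same singular values as $L=(c_j\chi_{\{k\le j\}})_{j,k\in J}$.

Fix $l<K$ and put $w=n3^{-l-1}$. For each of the $3^l$ intervals, let $x$ be the indicator of its first third minus the indicator of its last third. Then $\|x\|_2^2=2w$, while $Lx$ is supported in the same interval and equals $wc$ on the middle third. By disjointness of supports,
\[
 s_{3^l}(L)\ge\beta_l\sqrt{w/2}=\beta_l\sqrt{n3^{-l}/6}.
\]
Let $r_l=(3^l+1)/2$. The inequality $s_{2r-1}(A+B)\le s_r(A)+r^{-1/2}\|B\|_{\mathcal C_2}$ and \eqref{point} yield
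\[
 s_{r_l}([S])\ge\sqrt{n3^{-l}/6}\,(\beta_l-C\eps)_+.
\]
Since $r_0=1$ and $r_l-r_{l-1}=3^{l-1}$, we have $\|[S]\|_{\mathcal C_p}^p\ge\sum_{l<K}3^{l-1}s_{r_l}([S])^p$. The first estimate in \eqref{point} completes the proof.
\end{proof}

Inequality \eqref{LP} was applied to the vectors $u_i$, and it fails for general $L^p$ functions when $p\le1$. This is why the examples above do not obstruct a factorisation with target $L^p$, to which we now turn.

\section{Proof of Theorems~\ref{thm:embed} and \ref{thm:factor}(a)}\label{sec:embed}

In this section $H^p$, $\BMOA$ and $\VMOA$ refer to the unit ball $\B$ of $\C^d$, and $L^p=L^p(\sigma)$, where $\sigma$ is the normalised measure on $\partial\B$. The operator is
\[
 T_gf(z)=\int_0^1f(tz)Rg(tz)\,\frac{dt}t,
\]
with $R$ the radial derivative. The criteria for boundedness and compactness are the same as for $d=1$ \cite{Pau}. Both theorems will come from the following approximation result.

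\begin{theorem}\label{thm:partition}
Let $g\in\BMOA$, $0<p<\infty$ and $\eps>0$. There are a countable Borel partition $\mathcal P$ of $\partial\B$ and an operator $S\colon H^p\to L^p$ with $\|T_g-S\|\le\eps$, such that each $Sf$ is constant on every member of $\mathcal P$.
\end{theorem}

Its main ingredient is a localisation estimate. For $d=1$ and $p\ge1$ this is a reformulation of \cite[Prop.~3.2]{MNST}, which was proved by conformal mapping and interpolation.

\begin{prop}\label{prop:local}
Let $g\in\BMOA$, $0<p<\infty$ and $\eta>0$. There is a compact set $E\subset\partial\B$ with $\sigma(E)>1-\eta$ such that, for every $\eps>0$, there are $\rho<1$ and $C<\infty$ with
\begin{equation}\label{local}
 \int_E|T_gf|^p\,d\sigma\le\eps\|f\|_p^p+C\sup_{|z|\le\rho}|f(z)|^p,\qquad f\in H^p.
\end{equation}
\end{prop}

We postpone the proofs of these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
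The functions in $L^p$ that are constant on the members of a countable partition form a space isometric to $\ell^p$ or to some $\ell^p_n$. Suppose that $\|T_gf\|_p\ge c\|f\|_p$ on $M$, and take $S$ from Theorem~\ref{thm:partition}. Then $\|T_gf-Sf\|_p\le(\eps/c)\|T_gf\|_p$ on $M$. For small $\eps$ the map $T_gf\mapsto Sf$ therefore embeds $T_g(M)$ into $\ell^p$, with distortion tending to $1$ as $\eps\to0$.

For the converse it suffices to fix a copy of $\ell^p$. When $p\ge1$ this is done in \cite[Thm~1.1]{M} and \cite[Thm~1.1]{MPPW}, so let $p<1$. By non-compactness and Montel's theorem there is a bounded sequence $(f_n)$ that tends to $0$ locally uniformly and has $\|T_gf_n\|_p=1$. Proposition~\ref{prop:local} shows that $T_gf_n\to0$ in measure. By the usual gliding hump argument, a subsequence of $(T_gf_n)$ is an arbitrarily small perturbation of a disjointly supported sequence in $L^p$. Along this subsequence,
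\[
 \Bigl\|\sum a_nf_n\Bigr\|_p^p\lesssim\sum|a_n|^p\lesssim\Bigl\|T_g\sum a_nf_n\Bigr\|_p^p,
\]
where the first inequality is the $p$-triangle inequality. Thus $T_g$ fixes a copy of $\ell^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}(a)]
Choose $S_k$ from Theorem~\ref{thm:partition} with $\|T_g-S_k\|\le2^{-k}\eps$. Passing to the common refinement of two partitions, we see that $\gamma_p(S_{k+1}-S_k)=\|S_{k+1}-S_k\|$ as a map into $L^p$. Similarly $\gamma_p(S_0)=\|S_0\|$. By \eqref{subadd},
\[
 \gamma_p(T_g\colon H^p\to L^p)^q\le\|S_0\|^q+\sum_{k\ge0}\|S_{k+1}-S_k\|^q\le\|T_g\|^q+C\eps^q.
\]
Let $\eps\to0$. The reverse inequality is trivial. For $p>1$ we compose with the Riesz--Szeg\H{o} projection of $L^p$ onto $H^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Property \eqref{local} passes to subsets. Hence, up to a null set, $\partial\B$ is a disjoint union of Borel sets $E_1,E_2,\ldots$ that have this property.

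Let $Vf$ be the Taylor polynomial of degree $n$ of $z\mapsto f(rz)$. The unit ball of $H^p$ is uniformly bounded on compact subsets of $\B$. Given $\rho<1$ and $\delta>0$, we may therefore choose first $r<1$ and then $n$ so that $\|V\|\le2$ and $\sup_{|z|\le\rho}|f-Vf|\le\delta\|f\|_p$ for all $f$. Applying \eqref{local} to $f-Vf$, we find that $\chi_{E_k}T_g$ is a norm limit of finite rank operators of the form $\chi_{E_k}T_gV$.

Now approximate the finitely many functions $\chi_{E_k}T_gz^\alpha$, $|\alpha|\le n$, by simple functions on $E_k$. This yields an operator $U_k$ with $\|\chi_{E_k}T_g-U_k\|^p\le2^{-k}\eps^p$, whose values are supported on $E_k$ and are constant on the members of a fixed finite partition of $E_k$. As the $E_k$ are disjoint, $Sf=\sum_kU_kf$ has the required properties.
\end{proof}

We obtain Proposition~\ref{prop:local} from a weighted Green's formula on the disc, which works for all exponents and can be integrated over slices of the ball.

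\begin{lemma}\label{le:green}
Let $g$ be analytic in $\D$, and suppose that $f$ and $h=T_gf$ belong to $H^p(\D)$. Let $u$ be the Poisson integral of $\chi_E$, where $E\subset\T$ is a Borel set. For $0<\delta<1$,
\[
 \int_E|h|^p\,dm\le C_p\delta^p\|f\|_p^p
 +C_p\delta^{-2}\int_\D(|f|^p+|h|^p)\,u^{1/2}|g'|^2\log\frac1{|z|}\,dA.
\]
\end{lemma}

\begin{proof}
We may assume that $f\not\equiv0$ and $m(E)>0$, so that $0<u\le1$. Put $\kappa=\delta$ if $p\le2$ and $\kappa=0$ if $p>2$. For $\tau>0$ let $\Phi=(|h|^2+\kappa^2|f|^2+\tau)^{1/2}$ and $v=\Phi^p$. Since $u$ is harmonic,
\begin{align*}
 \Delta(u^{1/2}v)&=u^{1/2}\Delta v+u^{-1/2}\nabla u\cdot\nabla v-\tfrac14u^{-3/2}|\nabla u|^2v\\
 &\le u^{1/2}\bigl(\Delta v+|\nabla v|^2/v\bigr)
 \le C_pu^{1/2}\Phi^{p-2}\bigl(|fg'|^2+\kappa^2|f'|^2\bigr).
\end{align*}
If $p\le2$, then $\Phi\ge\delta|f|$ bounds the last expression by
\[
 C_p\delta^{p-2}u^{1/2}|f|^p|g'|^2+C_p\delta^p|f|^{p-2}|f'|^2.
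\]
If $p>2$, it is at most $C_pu^{1/2}(\Phi^p+|f|^p)|g'|^2$. Apply Green's formula to $u^{1/2}v$ on $|z|<r$, and let first $\tau\to0$ and then $r\to1$. As $h(0)=0$ and $u\to\chi_E$ radially a.e., the claim follows from Fatou's lemma and the Hardy--Stein identity
\[
 \|f\|_p^p=|f(0)|^p+\frac{p^2}2\int_\D|f|^{p-2}|f'|^2\log\frac1{|z|}\,dA.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For $\zeta\in\partial\B$ write $f_\zeta(\lambda)=f(\lambda\zeta)$, so that $(T_gf)_\zeta=T_{g_\zeta}f_\zeta$. Define a finite measure $\mu$ on $\B$ by
\[
 \int F\,d\mu=\int_{\partial\B}\int_\D F(\lambda\zeta)|g_\zeta'(\lambda)|^2\log\frac1{|\lambda|}\,dA(\lambda)\,d\sigma(\zeta).
\]
On $|z|>\frac12$ its density with respect to volume is comparable to $|Rg(z)|^2(1-|z|)$. Since $g\in\BMOA$, it is a Carleson measure: $\mu(D(\xi,t))\lesssim t^d$, where $D(\xi,t)=\{z\in\B:|1-\langle z,\xi\rangle|<t\}$. By \cite[Lemma~3.3]{MNST} and \cite[Lemma~4.1]{MPPW}, there is a compact set $E$ with $\sigma(E)>1-\eta$ and
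\begin{equation}\label{cond}
 \sup_{\xi\in E}\mu(D(\xi,t))=o(t^d)\quad\text{as }t\to0.
\end{equation}
Put
\[
 u(r\zeta)=\int_\T\chi_E(w\zeta)\frac{1-r^2}{|1-r\bar w|^2}\,dm(w)\quad(0<r<1),
 \qquad d\nu=u^{1/2}\,d\mu.
\]
We apply Lemma~\ref{le:green} on each slice and integrate over $\zeta$ to get
\begin{equation}\label{slices}
 \int_E|T_gf|^p\,d\sigma\le C_p\delta^p\|f\|_p^p+C_p\delta^{-2}\int_\B(|f|^p+|T_gf|^p)\,d\nu.
\end{equation}

We claim that $\nu$ is a vanishing Carleson measure. For $L\ge1$ let $\Omega_L$ be the set of $z\in\B$ such that $|1-\langle z,\xi\rangle|<L(1-|z|)$ for some $\xi\in E$. If $r\zeta\notin\Omega_L$, only points $w$ with $|1-r\bar w|\ge L(1-r)$ contribute to $u(r\zeta)$, so $u(r\zeta)\lesssim1/L$. If $D(\zeta,t)$ meets $\Omega_L$, then $D(\zeta,t)\subset D(\xi,9Lt)$ for some $\xi\in E$, by the triangle inequality for $|1-\langle z,w\rangle|^{1/2}$. Thus
\[
 \nu(D(\zeta,t))\le CL^{-1/2}t^d+\sup_{\xi\in E}\mu(D(\xi,9Lt))
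\]
for all $\zeta$. The claim follows from \eqref{cond}, since $L$ is arbitrary.

Consequently the Carleson constant of the restriction of $\nu$ to $\{|z|>\rho\}$ tends to $0$ as $\rho\to1$. By the Carleson--H\"ormander theorem \cite[Chap.~5]{Zhu} and the boundedness of $T_g$, this region contributes $o(1)\|f\|_p^p$ to the last integral in \eqref{slices}, uniformly in $f$. The region $|z|\le\rho$ contributes at most a constant times $\sup_{|z|\le\rho}|f|^p$. Choosing first $\delta$ and then $\rho$ gives \eqref{local}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We return to the disc. For $p\le1$ there is no projection onto $H^p$, so the approximating operators must be built with analytic values from the start. We shall prove the following.

\begin{theorem}\label{thm:chain}
Let $0<p\le1$ and $0<s\le2$, and suppose that $|g'|^s(1-|z|)^{s-1}dA$ has Carleson constant at most $1$. There are operators $S_k\colon H^p\to H^p$, $k\ge0$, such that
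\[
 \|T_g-S_k\|\lesssim2^{-k/s},\qquad\gamma_p(S_0)\lesssim1,\qquad
 \gamma_p(S_{k+1}-S_k)^p\lesssim2^{k(1-p/2-p/s)},
\]
with constants depending only on $p$ and $s$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The negative assertions were proved in Section~\ref{sec:lac}. For $s=2$, \eqref{subadd} gives $\gamma_p(S_k)^p\lesssim\sum_{i\le k}2^{i(1-p)}$, and the choice $2^k\asymp\eps^{-2}$ yields the upper bound in (a). If $s<2p/(2-p)$, then $1-p/2-p/s<0$. Applying \eqref{subadd} to $T_g=S_0+\sum_k(S_{k+1}-S_k)$ then proves sufficiency in (b).
\end{proof}

We need some notation. For a dyadic arc $I=\{e^{2\pi it}:a2^{-j}\le t<(a+1)2^{-j}\}$, $j\ge0$, put $|I|=2^{-j}$ and
\[
 z_I=(1-2^{-j})e^{2\pi ia2^{-j}},\qquad W_I=\{r\zeta:\zeta\in I,\ |I|/2<1-r\le|I|\}.
\]
The sets $W_I$ partition $\D$. Let $W_I^*$ be the closed $|I|/4$-neighbourhood of $W_I$. For analytic $f$ define
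\[
 \omega_I(f)=|I|\sup_{W_I^*}|f'|,\qquad f^*(\zeta)=\sup_{I\ni\zeta}\,\sup_{W_I}|f|.
\]
Then $|f-f(z_I)|\lesssim\omega_I(f)$ on $W_I^*$. For a family $(a_I)$ put $\|(a_I)\|_{(p)}=\|(\sum_I|a_I|^2\chi_I)^{1/2}\|_p$. Let $X$ be the space of Borel functions $F$ on $\D$ for which
\[
 \|F\|_X=\bigl\|\bigl(|I|\sup\nolimits_{W_I}|F|\bigr)\bigr\|_{(p)}<\infty.
\]
For $p\le1$ this is a $p$-Banach lattice. For all $0<p<\infty$ and analytic $f$,
\begin{equation}\label{area}
 \|f-f(0)\|_p\lesssim\|f'\|_X\le\|(\omega_I(f))\|_{(p)}\lesssim\|f\|_p,
 \qquad\|f^*\|_p\lesssim\|f\|_p.
\end{equation}
Indeed, the square function defining $\|f'\|_X$ dominates the radial Littlewood--Paley function. By subharmonicity, that of $(\omega_I(f))$ is dominated by an area integral of fixed aperture. So \eqref{area} follows from the square function and maximal function characterisations of $H^p$, see \cite{AB}.

The proof of Theorem~\ref{thm:chain} uses two lemmas. The first is a standard synthesis result.

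\begin{lemma}\label{le:synth}
Let $0<p\le1$. There is a bounded operator $P\colon X\to H^p$ such that $P(h')=h-h(0)$ for all $h\in H^p$.
\end{lemma}

The second is an analytic version of the oscillation inequality for martingales. Let $\Q$ be any family of dyadic arcs with $\T\in\Q$, and let $\pi(I)$ be the smallest member of $\Q$ containing $I$. Define
\[
 O_\Q f(\zeta)^2=\sum_{Q\in\Q,\ Q\ni\zeta}
 \sup\bigl\{|f(z)-f(z_Q)|^2:z\in W_I,\ \zeta\in I,\ \pi(I)=Q\bigr\}.
\]

\begin{lemma}\label{le:osc}
For $0<p\le1$ we have $\|O_\Q f\|_p\le C_p\|f\|_p$, with $C_p$ independent of $\Q$.
\end{lemma}

Granting the lemmas, we cut the disc into stopping time regions on which $g$ has little energy, as in Carleson's corona construction, and freeze $f$ on each region.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
\emph{Step 1: the stopping arcs.} Assume that $g$ is non-constant, and put $b_I=|I|\sup_{W_I}|g'|$. By subharmonicity, $b_I^s|I|\lesssim\int_{W_I^*}|g'|^s(1-|z|)^{s-1}dA$. After dividing $g$ by a constant we may thus assume that
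\begin{equation}\label{carl}
 \sum_{I\subset J}b_I^s|I|\le|J|\quad\text{for all dyadic }J.
\end{equation}
In particular $b_I\le1$. Put $t_I=\sum_{J\supseteq I}b_J^s$ and $\tau_I=(t_I-b_I^s,t_I]$. As $I$ runs through the arcs containing a given point, the intervals $\tau_I$ are disjoint and adjacent. Define
\[
 \Q_k=\{\T\}\cup\{I:\tau_I\cap2^{-k}\Z\ne\emptyset\},\qquad k\ge0,
\]
and let $\pi_k$ be the associated map. Clearly $\Q_k\subset\Q_{k+1}$.

Let $\zeta\in Q\in\Q_k$, and consider the arcs $I\ne Q$ with $\zeta\in I$ and $\pi_k(I)=Q$. The union of their $\tau_I$ is an interval that misses $2^{-k}\Z$. Hence at most one of these arcs belongs to $\Q_{k+1}$, and, summing over all of them,
\begin{equation}\label{energy}
 \Bigl(\sum b_I^2\Bigr)^{1/2}\le\Bigl(\sum b_I^s\Bigr)^{1/s}\le2^{-k/s}.
\end{equation}

The number of $Q\in\Q_k$ with $\zeta\in Q\subset J$ is at most $2+2^k\sum_{\zeta\in I\subset J}b_I^s$. By \eqref{carl} its mean over $\zeta\in J$ is at most $2+2^k$. For $Q\in\Q_k$ let $G_Q$ be the set of points of $Q$ that lie in at most $2^{k+3}$ members of $\Q_k$ contained in $Q$. Then $m(G_Q)\ge|Q|/2$, and no point belongs to more than $2^{k+3}$ of the sets $G_Q$. By H\"older's inequality, for any scalars $a_Q$,
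\begin{equation}\label{sparse}
 \sum_{Q\in\Q_k}|a_Q|^p|Q|\le2\int_\T\sum_{Q\in\Q_k}|a_Q|^p\chi_{G_Q}\,dm
 \lesssim2^{k(1-p/2)}\|(a_Q)\|_{(p)}^p.
\end{equation}

\emph{Step 2: the operators.} On $W_I$ let $E_kf=f$ if $I\in\Q_k$, and let $E_kf=f(z_{\pi_k(I)})$ otherwise. Put $S_kf=P(g'E_kf)$. By \eqref{energy} and Lemma~\ref{le:osc},
\[
 \|g'(f-E_kf)\|_X\le2^{-k/s}\|O_{\Q_k}f\|_p\lesssim2^{-k/s}\|f\|_p.
\]
Since $T_gf=P(g'f)$, it follows that $\|T_g-S_k\|\lesssim2^{-k/s}$.

\emph{Step 3: the factorisations.} Split $W_Q$ into a bounded number of Borel pieces, each contained in a disc of radius $|Q|/8$ centred in $W_Q$. Expanding $f-f(z_Q)$ about these centres and using Cauchy's estimates on the discs of radius $|Q|/4$, we get
\begin{equation}\label{taylor}
 (f-f(z_Q))\chi_{W_Q}=\sum_i\lambda_{Q,i}(f)v_{Q,i},\qquad
 \sum_i|\lambda_{Q,i}(f)|^p\lesssim\omega_Q(f)^p.
\end{equation}
Here the $\lambda_{Q,i}$ are linear functionals, and the functions $v_{Q,i}$ are independent of $f$ and satisfy $|v_{Q,i}|\le\chi_{W_Q}$.

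For $Q\in\Q_{k+1}\setminus\Q_k$ let $\Omega_Q$ be the union of the $W_I$ with $\pi_{k+1}(I)=Q$, and let $\lambda_Q(f)=f(z_Q)-f(z_{\pi_k(Q)})$. The definition of $E_k$ gives
\begin{equation}\label{diff}
 E_{k+1}f-E_kf=\sum_{Q\in\Q_{k+1}\setminus\Q_k}
 \bigl(\lambda_Q(f)\chi_{\Omega_Q}+(f-f(z_Q))\chi_{W_Q}\bigr).
\end{equation}
By \eqref{energy}, $\|g'\chi_{W_Q}\|_X^p\le\|g'\chi_{\Omega_Q}\|_X^p\le2^{-kp/s}|Q|$. By the observation preceding \eqref{energy}, distinct arcs $Q$ in \eqref{diff} that contain a given point have distinct $\pi_k(Q)$. Therefore
\[
 \Bigl(\sum_{Q\in\Q_{k+1}\setminus\Q_k}|\lambda_Q(f)|^2\chi_Q\Bigr)^{1/2}\le O_{\Q_k}f.
\]
Insert \eqref{taylor} into \eqref{diff} and multiply by $g'$. By \eqref{sparse}, \eqref{area} and Lemma~\ref{le:osc}, the $p$-th powers of the $X$-norms of all the terms add up to at most
\[
 C2^{-kp/s}\sum_{Q\in\Q_{k+1}\setminus\Q_k}\bigl(|\lambda_Q(f)|^p+\omega_Q(f)^p\bigr)|Q|
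 \lesssim2^{k(1-p/2-p/s)}\|f\|_p^p.
\]
So the series converges in $X$. Applying $P$ termwise and using \eqref{series}, we obtain the bound for $\gamma_p(S_{k+1}-S_k)$.

Finally, $E_0f$ has an expansion like \eqref{diff} over $Q\in\Q_0$, with $\lambda_Q(f)=f(z_Q)$ and with $\Omega_Q$ defined by $\pi_0$. Now $\|g'\chi_{\Omega_Q}\|_X^p\le2|Q|$ by \eqref{energy} and $b_Q\le1$, and
\[
 \sum_{Q\in\Q_0}|f(z_Q)|^p|Q|\le2\sum_{Q\in\Q_0}\int_{G_Q}(f^*)^p\,dm\le16\|f^*\|_p^p.
\]
The terms from \eqref{taylor} are treated as before, and so $\gamma_p(S_0)\lesssim1$.
\end{proof}

It remains to prove the lemmas. For the first we follow the maximal function method of Frazier and Jawerth \cite{FJ}.

\begin{proof}[Proof of Lemma~\ref{le:synth}]
Let $\beta=2/p$. Define $PF(0)=0$ and
\[
 (PF)'(z)=(\beta+1)\int_\D\frac{F(w)(1-|w|^2)^\beta}{(1-z\bar w)^{\beta+2}}\,dA(w).
\]
Since $|F(w)|\lesssim(1-|w|)^{-1-1/p}\|F\|_X$, the integral converges, and it reproduces analytic $F\in X$. Put $a_I=|I|\sup_{W_I}|F|$, $A_i=\sum_{|I|=2^{-i}}a_I\chi_I$ and $B_i=(\mathcal M(A_i^{p/2}))^{2/p}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. The Fefferman--Stein inequality \cite{FS} in $L^2(\ell^{4/p})$ gives
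\begin{equation}\label{FS}
 \Bigl\|\Bigl(\sum_iB_i^2\Bigr)^{1/2}\Bigr\|_p\lesssim\|F\|_X.
\end{equation}
Let $\rho\ge2^{-i}$. Summing over the arcs of length $2^{-i}$ within distance $\rho$ of $\zeta$, we have $\sum a_I\le(\sum a_I^{p/2})^{2/p}\lesssim(2^i\rho)^\beta B_i(\zeta)$. Taking $\rho=\delta,2\delta,4\delta,\ldots$ we deduce that
\begin{equation}\label{decay}
 \sum_{|I|=2^{-i}}\frac{a_I}{(\delta+\dist(\zeta,I))^{\beta+2}}\lesssim2^{i\beta}\delta^{-2}B_i(\zeta),
 \qquad\delta\ge2^{-i}.
\end{equation}
If $\zeta\in J$, $|J|=2^{-j}$, $z\in W_J$ and $w\in W_I$, then $|1-z\bar w|\gtrsim\delta+\dist(\zeta,I)$ with $\delta=\max(|I|,|J|)$. Also $\int_{W_I}|F|(1-|w|^2)^\beta dA\lesssim a_I|I|^{\beta+1}$. Hence
\[
 |J|\sup_{W_J}|(PF)'|\lesssim\sum_i2^{-|i-j|}B_i(\zeta).
\]
Young's inequality and \eqref{FS} show that $\|(PF)'\|_X\lesssim\|F\|_X$, and \eqref{area} finishes the proof.
\end{proof}

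The same estimates give \eqref{LP}. Indeed, $\Delta_jh$ is the convolution of $N_j^{-1}zh'(z)$, taken on $|z|=e^{-1/N_j}$, with the polynomial $\sum_\nu\phi(\nu/N_j)z^\nu$, where $\phi(x)=\psi(x)e^x/x$. As $\phi$ is smooth and compactly supported, this polynomial is $O(N_j(1+N_j|1-z|)^{-\beta-2})$ on $\T$. So \eqref{decay} with $F=h'$ yields $|\Delta_jh|\lesssim B_{4j}$, and we apply \eqref{FS} and \eqref{area}.

\begin{proof}[Proof of Lemma~\ref{le:osc}]
We first prove the estimate with exponent $2$. Let $f\in H^2$, let $f_I$ be its mean over $I$, and put $d_I=|f_I-f(z_I)|$. If $z\in W_I$ and $\pi(I)=Q$, then
\begin{equation}\label{split}
 |f(z)-f(z_Q)|\le C\omega_I(f)+d_I+d_Q+|f_I-f_Q|.
\end{equation}
By \eqref{area}, $\sum_I\omega_I(f)^2|I|\lesssim\|f\|_2^2$. For the $a$-th arc of length $2^{-j}$,
\[
 f_I-f(z_I)=\sum_n\hat f(n)\kappa_j(n)e^{2\pi ina2^{-j}},\qquad
 \kappa_j(n)=\int_0^1e^{2\pi in2^{-j}t}\,dt-(1-2^{-j})^n,
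\]
and $|\kappa_j(n)|\lesssim\min(n2^{-j},2^j/n)$. In particular, the sums of $|\kappa_j(n)|^{3/2}$ over the residue classes modulo $2^j$ are uniformly bounded. The discrete Parseval identity and the Cauchy--Schwarz inequality give
\[
 \sum_{|I|=2^{-j}}d_I^2|I|=\sum_{\nu\bmod2^j}\Bigl|\sum_{n\equiv\nu}\hat f(n)\kappa_j(n)\Bigr|^2
 \lesssim\sum_n|\hat f(n)|^2|\kappa_j(n)|^{1/2}.
\]
Summing over $j$, we get $\sum_Id_I^2|I|\lesssim\|f\|_2^2$.

For the last term in \eqref{split}, let $F^Q$ be the part of the Haar series of $f$ indexed by the arcs $J$ with $\pi(J)=Q$. If $\pi(I)=Q$, then $f_I-f_Q$ is the mean of $F^Q$ over $I$. By Doob's maximal inequality and orthogonality,
\[
 \sum_{Q\in\Q}\int_Q\ \sup_{I\ni\zeta,\ \pi(I)=Q}|f_I-f_Q|^2\,dm(\zeta)\le4\sum_{Q\in\Q}\|F^Q\|_2^2\le4\|f\|_2^2.
\]
Altogether $\|O_\Q f\|_2\lesssim\|f\|_2$.

Now let $p\le1$ and $0\ne f\in H^p$. Let $G$ be the Herglotz integral of the boundary function $|f|^{p/2}$. Then $\operatorname{Re}G>0$ and $|f|^{p/2}\le|G|$ in $\D$, and $\|G\|_2\lesssim\|f\|_p^{p/2}$. Put $\alpha=2/p-1\ge1$ and $h=fG^{-\alpha}$, so that $|h|\le|G|$. In the right half-plane we have $|x^\alpha-y^\alpha|\le\alpha\max(|x|,|y|)^{\alpha-1}|x-y|$. Since $f=hG^\alpha$, it follows that
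\[
 O_\Q f\le(G^*)^\alpha\bigl(O_\Q h+\alpha O_\Q G\bigr).
\]
H\"older's inequality and the $L^2$ estimate give $\|O_\Q f\|_p\lesssim\|G\|_2^{\alpha+1}\lesssim\|f\|_p$.
\end{proof}

With Theorem~\ref{thm:sharp} established, we can deduce the corollary.

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $I_Y=BT_gA$. By Theorems~\ref{thm:factor}(a) and \ref{thm:sharp}(a), there is $S$ with $\gamma_p(S)<\infty$ so close to $T_g$ that $BSA$ is invertible. Then $Y$ is isomorphic to a complemented subspace of $\ell^p$. Hence it is isomorphic to $\ell^p$, by the theorems of Pe\l czy\'nski for $p\ge1$ (see \cite[Chap.~2]{AK}) and of Stiles \cite{St} for $p<1$. It remains to decide when the identity of $\ell^p$ factors through $T_g$.

Let $p\ge1$. Non-compactness is clearly necessary. If it holds, then $T_g$ fixes a copy of $\ell^p$. In this copy choose a normalised block basis $(f_n)$ such that $f_n$ vanishes to order $n$ at $0$. Then $(f_n)$ is equivalent to the basis of $\ell^p$ and tends to $0$ locally uniformly. As in the proof of Theorem~\ref{thm:embed}, a subsequence of $(T_gf_n)$ is a small perturbation of a disjoint sequence. Its closed span is therefore complemented in $L^p$, which gives the factorisation. The statement on ideals follows from this and Theorems~\ref{thm:factor}(a) and \ref{thm:sharp}(a).

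Let $p<1$. Every operator from $H^p$ into a Banach space extends to the Bergman space $A^1_{1/p-2}$ \cite{DRS}, on which $T_g$ is compact if $g\in\mathcal B_0$ \cite{AS2}. For such $g$, a factorisation $I_{\ell^p}=BT_gA$ would make the inclusion $\ell^p\to\ell^1$ compact, which is false. If $g\notin\mathcal B_0$, choose a uniformly separated sequence $(a_n)$ with $\inf_n(1-|a_n|)|g'(a_n)|>0$, and put
\[
 Bh=\bigl((1-|a_n|)^{1/p}h'(a_n)/g'(a_n)\bigr)_n.
\]
Cauchy's estimates, subharmonicity and Carleson's theorem show that $B\colon H^p\to\ell^p$ is bounded. The operator $BT_gf=((1-|a_n|)^{1/p}f(a_n))_n$ maps $H^p$ onto $\ell^p$ \cite[Thm~9.1]{Duren}. Since $p<1$, a bounded choice of preimages of the unit vectors defines a right inverse.
\end{proof}

\begin{remark}
(1) The symbol constructed for Theorem~\ref{thm:factor}(b) lies in $\VMOA$. By Theorem~\ref{thm:sharp}(b) and \eqref{subadd}, adding $\log\frac1{1-z}$ to it gives a non-compact example.

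(2) For $p=1$ these operators do not factor through any space $L^1(\mu)$. Indeed, the proof of Proposition~\ref{prop:lower} only involves the restriction of $S$ to a finite-dimensional space, and each finite-dimensional subspace of $L^1(\mu)$ lies in a subspace that is $2$-isomorphic to some $\ell^1_n$.

(3) Theorem~\ref{thm:sharp}(b) is optimal within the scale $F_s$, but it does not characterise the individual symbols with $\gamma_p(T_g)<\infty$ for $p\le1$. We leave this question open, together with the extension of Theorem~\ref{thm:sharp} to the ball.
\end{remark}

\end{document}
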